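\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\GL{\operatorname{GL}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\out{\operatorname{Out}}
\newcommand\GG{\Gamma}
\newcommand\LL{\Lambda}
\newcommand\hP{\hat{\Pi}}
\newcommand\cM{{\cal M}}
\newcommand\cY{{\cal Y}}
\newcommand\cC{{\cal C}}
\newcommand\cK{{\cal K}}
\newcommand\sg{\sigma}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Goodness of the non-orientable modular group:\\ the genus four case}
\author{Claude}
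\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_{g,n}$, for $g+n\geq 3$, be the connected sum of $g\geq 1$ projective planes with $n$ points
removed, and let $\Lambda_{g,n}$ be its modular (or mapping class) group. For $n=0$, this is the
fundamental group of the moduli space of real algebraic curves of genus $g-1$ without real points.

The {\it goodness problem} asks whether a modular group and its profinite completion have the same
cohomology with finite coefficients. For orientable surfaces, the answer is known only up to genus
$2$, where all curves are hyperelliptic. The first non-orientable case beyond the hyperelliptic range
is $g=4$, where the general curve is a plane quartic. We prove that $\Lambda_{4,n}$ is good for all
$n\geq 0$. To do so, we show that $\Lambda_{4,0}$ is an amalgamated product of the centralizers of two
hyperelliptic involutions and that such centralizers have the congruence subgroup property in every
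genus. We also obtain that the congruence kernel of $\Lambda_{g,n}$ is trivial for $g\leq 3$ and is a
projective profinite group for $g=4$.
\end{abstract}

\section{Introduction}\label{intro}
Let $N_g$ be the connected sum of $g\geq 1$ real projective planes and let $N_{g,n}$ be the complement
of $n$ distinct points $P_1,\ldots,P_n$ in $N_g$. We always assume that $g+n\geq 3$, so that the Euler
characteristic is negative. The {\it non-orientable modular group} $\LL_{g,n}$ consists of the isotopy
classes of those diffeomorphisms of $N_{g,n}$ which fix each puncture. We write $\GG_{k,n}$ for the
analogous group of orientation preserving classes of an orientable surface of genus $k$, and we omit
$n$ when it is zero.

A group $G$, with profinite completion $\hat G$, is {\it good} in the sense of Serre \cite{Serre} if,
for every finite $G$-module $M$ and every $i\geq 0$, the natural map
$$H^i(\hat G,M)\longrightarrow H^i(G,M)$$
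is an isomorphism. Whether modular groups are good is a long-standing problem, which comes from
Grothendieck's program on the tower of moduli spaces of curves (see \cite{Oda} and \cite{LS}).
Geometrically, it asks whether every cohomology class of positive degree with finite coefficients on
the moduli space vanishes on some finite unramified cover.

A companion problem concerns the action of $\LL_{g,n}$ on the fundamental group $\Pi_{g,n}$ of
$N_{g,n}$. A subgroup $H$ of $\LL_{g,n}$ has the {\it congruence subgroup property} if the induced
representation
$$\hat H\longrightarrow\out(\hP_{g,n})$$
is faithful. The definition for subgroups of $\GG_{k,n}$ is the same.

The groups $\GG_{k,n}$ are known to be good for $k\leq 2$. They have the congruence subgroup property
in the same range, by Asada \cite{Asada} for $k\leq 1$ and by Boggi \cite{B1}, \cite{B2} for $k=2$.
Boggi treats, more generally, the hyperelliptic modular groups and, in \cite{B3}, the centralizers of
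finite orientation preserving actions with quotient of genus at most $2$. In all these cases, a finite
cover of the moduli space is an iterated fibration in curves. For $k\geq 3$, both problems are open.

The orientable double cover of $N_g$ has genus $g-1$, and $\LL_g$ is the orbifold fundamental group of
the moduli space of real curves of that genus which have no real points. For $g\leq 3$, the above
methods can therefore be adapted, as we will see. For $g=4$, the general curve is a plane quartic with
no automorphisms, and they no longer apply. A finite presentation of $\LL_4$ was found by Szepietowski
\cite{Sz}, and the moduli of real curves of genus $3$ have been studied, among others, in \cite{GH} and
\cite{HR}. We are not aware of earlier results on either problem for this group.

Our main result is that {\it $\LL_{4,n}$ is good for every $n\geq 0$} (Theorem~\ref{main}). It rests on
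a geometric observation. A real line meets a real quartic without real points in two pairs of conjugate
points. Exchanging the two pairs defines an involution of $N_4$. This involution is not conformal, but
it depends continuously on the curve, and so its isotopy class is invariant under monodromy. It ceases
to be defined only along certain disjoint hypersurfaces of Teichm\"uller space. The tree dual to these
hypersurfaces gives a decomposition
$$\LL_4=Z(\iota)\ast_C Z(\kappa),$$
where $Z(\iota)$ and $Z(\kappa)$ are the centralizers of two hyperelliptic involutions
(Theorem~\ref{amalgam}).

To deduce goodness from such a decomposition, one has to know that the profinite completions of the
factors embed in that of $\LL_4$. We get this by proving, with the help of Boggi's theorem, that
{\it the centralizer of a hyperelliptic involution in $\LL_g$ has the congruence subgroup property for
all $g\geq 3$} (Theorem~\ref{hyp}). Along the way, we obtain the congruence subgroup property for
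$\LL_{g,n}$ when $g\leq 3$. For $g=4$, we do not settle the congruence subgroup problem, but we show that
the congruence kernel is projective and, in particular, torsion free.

\section{The profinite completion of $\LL_{g,n}$}\label{profinite}
We begin with the general facts on good groups that we need. They can be found in the exercises of
\S 2.6, Chapter~I, of \cite{Serre} and in \S 3 of \cite{GJZ}. Recall that the cohomology of a group of
type $FP_\infty$ commutes with direct limits of coefficients. This finiteness property is invariant
under commensurability and is preserved by extensions and by amalgamated products.

\begin{proposition}[Serre]\label{serre}
\begin{enumerate}
\item Finite groups, finitely generated free groups and fundamental groups of closed surfaces are good.
A group is good if and only if a given finite index subgroup is good.
\item Let $1\to F\to E\to Q\to 1$ be exact, with $F$ and $Q$ good and of type $FP_\infty$. Then $E$ is
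good and $\hat F\to\hat E$ is injective.
\item A group $G$ of type $FP_\infty$ is good if and only if $\varinjlim_U H^i(U,\F_p)=0$ for all $i\geq 1$
and all primes $p$, where $U$ runs over the finite index subgroups of $G$.
\end{enumerate}
\end{proposition}

\begin{definition}The {\it congruence kernel} $\cK(H)$ of a subgroup $H$ of $\LL_{g,n}$ is the kernel of
$\hat H\to\out(\hP_{g,n})$.
\end{definition}

Take $P_{n+1}$ as the base point of $N_{g,n}$. Filling in this point gives the Birman exact sequence
(see \cite{Korkmaz} for non-orientable surfaces):
$$1\to\Pi_{g,n}\to\LL_{g,n+1}\to\LL_{g,n}\to 1.$$
It allows us to add punctures in both problems. The argument for the congruence kernel is the one used
by Asada \cite{Asada} for orientable surfaces.

\begin{proposition}\label{birman}Let $H$ be a subgroup of $\LL_{g,n}$ and $H'$ its inverse image in
$\LL_{g,n+1}$. If $H$ is good and of type $FP_\infty$, then so is $H'$. In any case, the map
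$\hat H'\to\hat H$ embeds $\cK(H')$ in $\cK(H)$.
\end{proposition}

\begin{proof}The first claim follows from Proposition~\ref{serre}. For the second, we use some standard
properties of the profinite fundamental group of an orientable surface of negative Euler characteristic.
Its center is trivial, the inertia subgroups of the punctures are self-normalizing, and those of distinct
punctures are not conjugate (see \S 1, in particular Proposition~1.2, of \cite{Mochi}).

Let $I<\hP_{g,n+1}$ be an inertia subgroup at $P_{n+1}$. It lies in the index $2$ subgroup given by the
orientable double cover, where it belongs to one of the two punctures over $P_{n+1}$. An element outside
this subgroup conjugates $I$ to an inertia subgroup of the other puncture. Hence $I$ is self-normalizing
in $\hP_{g,n+1}$. Also, the center of $\hP_{g,n}$ has order at most $2$. It is trivial, because the
completion of a good group of finite cohomological dimension is torsion free.

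An outer automorphism of $\hP_{g,n+1}$ which preserves the conjugacy class of $I$ thus has a representative
preserving $I$, unique up to conjugation by elements of $I$. It induces a well defined automorphism of
$\hP_{g,n}$, the quotient by the closed normal closure of $I$. This assignment is a continuous
homomorphism, and on $H'$ it gives the natural action on the fundamental group based at $P_{n+1}$.

It follows that any $f\in\cK(H')$ has trivial image in $\aut(\hP_{g,n})$, and so it maps into $\cK(H)$.
If it maps to $1$, then it comes from an element of $\hP_{g,n}$, since profinite completion is right exact.
That element is central, hence trivial.
\end{proof}

\begin{corollary}\label{low}For $g\leq 2$, the group $\LL_{g,n}$ is good and has the congruence subgroup
property.
\end{corollary}

\begin{proof}By Proposition~\ref{birman}, only $(g,n)=(1,2)$ and $(2,1)$ need to be considered. In these
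cases $\Pi_{g,n}$ is free of rank $2$, and $\LL_{g,n}$ embeds in $\out(\Pi_{g,n})=\GL_2(\Z)$, because
homotopic diffeomorphisms are isotopic \cite{Epstein}. A loop around $P_1$ has non-zero homology class,
which is preserved up to sign. So, in a suitable basis, $\LL_{g,n}$ is contained in the group of upper
triangular matrices. The latter is virtually cyclic and its profinite completion embeds in
$\GL_2(\hat\Z)$. Its subgroups are finite or of finite index, and so they have the same properties.
\end{proof}

We will also need a criterion for amalgamated products. Its first part is a form of the Mayer--Vietoris
argument of Grunewald, Jaikin-Zapirain and Zalesskii \cite{GJZ}.

\begin{lemma}\label{MV}Let $G=A\ast_C B$, where $A$, $B$ and $C$ are good and of type $FP_\infty$. Let $K$ be
a closed normal subgroup of $\hat G$ such that $\hat A$, $\hat B$ and $\hat C$ map injectively to
$\hat G/K$. Then $G$ is good and $K$ is a projective profinite group.
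\end{lemma}

\begin{proof}Fix a prime $p$. For a profinite space $Y$, let $\cC(Y)$ be the space of continuous functions
$Y\to\F_p$. For a group $D$ of type $FP_\infty$, Shapiro's lemma gives
$$H^i(D,\cC(\hat D))=\varinjlim_U H^i(U,\F_p),$$
the limit being over the finite index subgroups of $D$.

Let $K'$ be a closed subgroup of $K$, put $Y=\hat G/K'$, and let $D$ be one of $A$, $B$, $C$. By hypothesis,
$\hat D$ acts freely on $Y$. A free action of a profinite group on a profinite space has a continuous
section (Lemma~5.6.5 in \cite{RZ}), so $Y\cong\hat D\times Y_0$, with trivial action on $Y_0$. Thus the
$D$-module $\cC(Y)$ is a direct sum of copies of $\cC(\hat D)$. As $D$ is good, $H^i(D,\cC(Y))=0$ for
$i\geq 1$. The Mayer--Vietoris sequence
$$H^{i-1}(C,\cC(Y))\to H^i(G,\cC(Y))\to H^i(A,\cC(Y))\oplus H^i(B,\cC(Y))$$
then shows that $H^i(G,\cC(Y))=0$ for $i\geq 2$.

For $K'=\{1\}$, this is the condition in Proposition~\ref{serre}(3) for $i\geq 2$. For $i=1$, the condition
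always holds, since a homomorphism $U\to\F_p$ vanishes on its kernel. So $G$ is good.

Now let $K'$ be a $p$-Sylow subgroup of $K$. The module $\cC(Y)$ is a union of finite modules, so Shapiro's
lemma and goodness give
$$H^2(K',\F_p)=H^2(\hat G,\cC(Y))=H^2(G,\cC(Y))=0.$$
Hence $K$ has $p$-cohomological dimension at most $1$ for every $p$, that is, it is projective.
\end{proof}

\section{The hyperelliptic subgroups of $\LL_g$}\label{hyperelliptic}
In this section $g\geq 3$. Let $\Sigma\to N_g$ be the orientable double cover and $\sg$ its covering
involution, which we also regard as an element of the extended modular group of $\Sigma$ (where
orientation reversing classes are allowed). By Birman and Chillingworth \cite{BC}, taking orientation
preserving lifts identifies $\LL_g$ with the centralizer of $\sg$ in $\GG_{g-1}$. We use this
identification throughout.

The extended modular group acts properly discontinuously on Teichm\"uller space. For a finite subgroup
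$F$, the fixed locus is non-empty \cite{Kerckhoff}. It is a contractible closed submanifold, namely the
Teichm\"uller space of the quotient orbifold, and the topological type of the action of $F$ is the same
at all its points \cite{MS}. These facts also hold for surfaces with marked points.

Let $T$ be the fixed locus of $\sg$ in the Teichm\"uller space of $\Sigma$. It has real dimension $3g-6$.
A point $x\in T$ is a marked curve $X_x$ of genus $g-1$ with a fixed point free antiholomorphic involution,
still denoted by $\sg$. The orbits of $\LL_g$ on $T$ are the isomorphism classes of real curves of genus
$g-1$ without real points.

\begin{definition}A {\it hyperelliptic involution} of $\LL_g$ is an element $h\in\LL_g$ which is a
hyperelliptic involution in $\GG_{g-1}$. We denote by $Z(h)$ its centralizer in $\LL_g$ and by $W_h$ its
fixed locus in $T$.
\end{definition}

The locus $W_h$ is non-empty and contractible. The hyperelliptic involution of a curve of genus at least
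$2$ is unique, and so it commutes with any antiholomorphic involution. Therefore $X_x$ is hyperelliptic if
and only if $x$ lies in some $W_h$, the loci $W_h$ are pairwise disjoint, and $Z(h)$ is the stabilizer
of $W_h$.

For $x\in W_h$, the involution $\sg$ descends to an antiholomorphic involution $s$ of $X_x/h\cong\PP^1$.
We say that $h$, or $X_x$, is of {\it antipodal type} if $s$ has no fixed points, and of {\it reflection
type} if $s$ is the reflection in a circle. The second case occurs exactly when $\sg h$ has fixed points,
so the type does not depend on $x\in W_h$. No branch point is fixed by $s$, since $\sg$ would fix the
point above it. The $2g$ branch points thus form $g$ pairs $\{z_i,s(z_i)\}$.

Let $H$ be the centralizer of $h$ in $\GG_{g-1}$, that is, the orientable hyperelliptic modular group.
By Birman and Hilden \cite{BH}, there is an exact sequence
$$1\to\langle h\rangle\to H\to\GG_{0,[2g]}\to 1,$$
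where the brackets mean that the marked points may be permuted. The same holds for the extended groups,
and the fixed locus of $h$ in the Teichm\"uller space of $\Sigma$ is equivariantly identified with the
Teichm\"uller space $T_{0,2g}$. In this way $W_h$ becomes the fixed locus $T_{0,2g}^s$.

Put $P=\GG_{0,2g}$ and let $P^s$ be the centralizer of $s$ in $P$. An element of $H$ whose image commutes
with $s$ conjugates $\sg$ either to $\sg$ or to $\sg h$. Hence:
\begin{equation}\label{index}
Z(h)/\langle h\rangle\mbox{ has index at most $2$ in the centralizer of $s$ in }\GG_{0,[2g]}.
\end{equation}
In particular, $Z(h)/\langle h\rangle$ and $P^s$ intersect in a subgroup which has finite index in both.

\begin{proposition}\label{genus0}The locus $W_h$ has dimension $2g-3$. The group $P^s$ is an iterated
extension of finitely generated free groups, and the map $\widehat{P^s}\to\hat P$ is injective.
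\end{proposition}

\begin{proof}In the antipodal case, let $\Delta=\PP^1$. In the reflection case, let $\Delta$ be one of the
open discs bounded by the fixed circle, and label the branch points so that all $z_i$ lie in $\Delta$.
Let $L$ be the group of M\"obius transformations which commute with $s$ and preserve $\Delta$. It is
$\operatorname{SO}(3)$ in the first case and $\operatorname{PSL}_2(\R)$ in the second. For $m\geq 2$, put
$$\cY_m=\{(z_1,\ldots,z_m)\in\Delta^m \mid z_i\neq z_j,\ z_i\neq s(z_j)\mbox{ for }i\neq j\}/L.$$
The action of $L$ is free and proper, so $\cY_m$ is a connected manifold of dimension $2m-3$. It maps
injectively to the moduli space $\cM_{0,2m}$ of $2m$ ordered points on $\PP^1$, by
$(z_i)\mapsto(z_1,s(z_1),\ldots,z_m,s(z_m))$.

We first show that $P^s=\pi_1(\cY_g)$. The class $s$ induces an antiholomorphic involution of
$\cM_{0,2g}=T_{0,2g}/P$. Its fixed points are the configurations which admit an antiholomorphic automorphism
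exchanging the two points of each pair. Such an automorphism is unique, is an involution and depends
continuously on the configuration. Its type and, for a reflection, the partition of the points by the fixed
circle are locally constant. It follows that $\cY_g$ is a connected component of the fixed locus.

Since $P$ acts freely on $T_{0,2g}$, the inverse image of the fixed locus is the disjoint, locally finite,
union of the fixed loci of the elements of the coset $Ps$. So $T_{0,2g}^s$ is a component of the inverse
image of $\cY_g$, and its stabilizer in $P$ is $P^s$. Being contractible, it is the universal cover of
$\cY_g$. This gives the dimension of $W_h$ and identifies the inclusion $P^s<P$ with the map
$\pi_1(\cY_g)\to\pi_1(\cM_{0,2g})$.

The space $\cY_2$ is an open interval, parametrized by the distance between $z_1$ and $z_2$. For $m\geq 3$,
forgetting $z_m$ makes $\cY_m$ a fiber bundle over $\cY_{m-1}$. Its fiber is the complement in $\Delta$ of
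the points $z_i$ and $s(z_i)$, for $i<m$. By induction, all $\cY_m$ are aspherical. Composing
$\cY_m\to\cM_{0,2m}$ with the map which forgets $s(z_m)$, we get a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
1\to&F_m&\to&\pi_1(\cY_m)&\to&\pi_1(\cY_{m-1})&\to 1\\
&\downarrow&&\downarrow&&\downarrow&\\
1\to&F'_m&\to&\GG_{0,2m-1}&\to&\GG_{0,2m-2}&\to 1.
\end{array}$$
Here $F_m$ is the fundamental group of the fiber and $F_m'$ that of $\PP^1$ minus $2m-2$ points. The top row
proves the second assertion.

The map $F_m\to F'_m$ is an isomorphism in the antipodal case and the inclusion of a free factor in the
reflection case. So $\hat F_m$ embeds in $\hat F'_m$, which embeds in $\hat\GG_{0,2m-1}$ by
Proposition~\ref{serre}. We can now prove that $\hat\pi_1(\cY_m)\to\hat\GG_{0,2m}$ is injective by induction
on $m$, the case $m=2$ being trivial. An element of the kernel has trivial image in $\hat\GG_{0,2m-2}$,
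hence in $\hat\pi_1(\cY_{m-1})$, and so it comes from $\hat F_m$. As its image in $\hat\GG_{0,2m-1}$ is
trivial as well, it is the identity.
\end{proof}

The next result was proved for punctured surfaces in \cite{B1}. The version for closed surfaces is
Theorem~1.4(ii) in \cite{B2}.

\begin{theorem}[Boggi]\label{boggi}Let $\Sigma$ be a closed orientable surface of genus at least $2$ and $H$
the centralizer of a hyperelliptic involution in its modular group. Then the representation
$\hat H\to\out(\hat\pi_1(\Sigma))$ is faithful.
\end{theorem}

Together with Proposition~\ref{genus0}, it yields its non-orientable counterpart.

\begin{theorem}\label{hyp}Let $g\geq 3$ and let $h$ be a hyperelliptic involution of $\LL_g$. Then $Z(h)$ is
good, is of type $FP_\infty$ and has the congruence subgroup property. The same is true for its inverse
image in $\LL_{g,n}$, for all $n\geq 0$.
\end{theorem}

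\begin{proof}By Proposition~\ref{birman}, we may assume $n=0$. The first two properties follow from
(\ref{index}) and Propositions~\ref{genus0} and~\ref{serre}.

Let us show that $\widehat{Z(h)}\to\hat H$ is injective. Given a finite index subgroup $V$ of $Z(h)$, we have
to find a finite index subgroup of $H$ which meets $Z(h)$ inside $V$. Let $H_1$ be the subgroup of elements of
$H$ which map into $P$ and act trivially on $H_1(\Sigma,\Z/3)$. It does not contain $h$, so it maps
isomorphically onto a finite index subgroup $P_1$ of $P$. By (\ref{index}), the image $V'$ of $V\cap H_1$ has
finite index in $P^s$. By Proposition~\ref{genus0}, there is a finite index subgroup $P_2$ of $P_1$ with
$P_2\cap P^s\subseteq V'$. The inverse image of $P_2$ in $H_1$ is as required.

Theorem~\ref{boggi} now shows that $\widehat{Z(h)}$ embeds in $\out(\hat\pi_1(\Sigma))$. Orientation
preserving lifts define an action of $Z(h)$ on $\Pi_g$, up to conjugation by elements of the subgroup
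$\pi_1(\Sigma)$, and this action extends to the profinite completions. An element $f\in\cK(Z(h))$ acts as
conjugation by some element of $\hP_g$. Its image in $\out(\hat\pi_1(\Sigma))$ is therefore either $1$ or
$\sg$. The second case is impossible, because $f$ preserves the intersection form on $H_1(\Sigma,\Z/3)$ and
$\sg$ changes its sign. So $f=1$.
\end{proof}

The hyperelliptic involution is central in the extended modular group of genus $2$, so that $\LL_3=Z(h)$.
Combining this with Corollary~\ref{low}, we get:

\begin{corollary}\label{three}For $g\leq 3$, the group $\LL_{g,n}$ is good and has the congruence subgroup
property.
\end{corollary}

\section{The modular group of genus four}\label{four}
From now on $g=4$, so that the curves $X_x$ have genus $3$. The space $T$ has dimension $6$ and, by
Proposition~\ref{genus0}, each $W_h$ is a hypersurface. The family of the $W_h$ is locally finite, since
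$\LL_4$ acts properly discontinuously.

Both types of hyperelliptic involution occur. If $\ell_1,\ldots,\ell_4$ are pairwise non-proportional real
linear forms in $u_0,u_1,u_2$, the equations
\begin{equation}\label{antipodal}
u_0^2+u_1^2+u_2^2=0,\qquad w^2=\ell_1\ell_2\ell_3\ell_4
\end{equation}
define, in the weighted projective space $\PP(1,1,1,2)$, a double cover of a conic without real points,
branched at $8$ points. This is a curve of antipodal type. A curve of reflection type is a double cover of
the real projective line, so it has an equation $w^2=f(z)$ with $f$ real. The absence of real points means
that $f$ has degree $8$ and is negative on $\R$. These curves are therefore exactly the smooth completions of
\begin{equation}\label{reflection}
w^2=-\prod_{i=1}^4(z-z_i)(z-\bar z_i),
\end{equation}
with $z_1,\ldots,z_4$ distinct points of the upper half-plane.

\begin{definition}A {\it wall} is a locus $W_h$ with $h$ of reflection type. We denote by $T^\circ$ the
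complement in $T$ of the union of all walls. A {\it chamber} is a connected component of $T^\circ$.
\end{definition}

\begin{proposition}\label{tree}The graph whose vertices are the chambers and whose edges are the walls is a
tree, and $\LL_4$ acts transitively on its oriented edges. An involution $h$ of reflection type reverses the
edge $W_h$.
\end{proposition}

\begin{proof}A wall is a connected closed hypersurface of the simply connected manifold $T$. So it is
two-sided and its complement has exactly two components. The walls are disjoint and locally finite, so each
one has a tubular neighborhood which misses the others. It is thus adjacent to exactly two chambers, one on
each side, and this defines the graph. A path in $T$ transverse to the walls crosses finitely many of them,
so the graph is connected. Every edge separates it, so it is a tree.

The involution $h$ acts smoothly on $T$ with fixed locus $W_h$. Hence it acts as $-1$ on the normal bundle of
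$W_h$ and exchanges the two sides.

It remains to see that $\LL_4$ is transitive on walls. Let $x\in W$ and $x'\in W'$ be points on two walls.
The family (\ref{reflection}) has a connected parameter space, so $X_x$ can be joined to $X_{x'}$ by a path
of curves of reflection type. Carrying the marking of $x$ along this path, we get a path in the union of the
walls, which must stay in $W$. Its end point is in the $\LL_4$-orbit of $x'$. So a translate of $W'$ meets
$W$, and then it is equal to $W$.
\end{proof}

In order to find the stabilizer of a chamber, we construct the involution described in the introduction.
For $x\in T$, a point of the surface $X_x/\sg$ is the same thing as a $\sg$-invariant effective divisor of
degree $2$ on $X_x$: since $\sg$ has no fixed points, every such divisor has the form $p+\sg p$.
Let $K_x$ be the canonical class of $X_x$.

\begin{proposition}\label{residual}For $x\in T^\circ$ and $D\in X_x/\sg$, there is a unique
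$j_x(D)\in X_x/\sg$ such that $D+j_x(D)$ is a canonical divisor. The map $j_x$ is a homeomorphism of
$X_x/\sg$, and its class $[j_x]\in\LL_4$ has the following properties:
\begin{enumerate}
\item it depends only on the chamber which contains $x$;
\item $[j_{f(x)}]=f[j_x]f^{-1}$ for all $f\in\LL_4$;
\item if $x\in W_h$, with $h$ of antipodal type, then $[j_x]=h$.
\end{enumerate}
\end{proposition}

\begin{proof}Write $D=p+\sg p$. In genus $3$, the Riemann--Roch theorem gives $h^0(K_x-D)=h^0(D)$. If
$h^0(D)\geq 2$, then $X_x$ is hyperelliptic and $D$ is a fiber of the double cover of $\PP^1$. The image of
$p$ is then fixed by $s$, so that $x$ lies on a wall, contrary to the hypothesis. Hence $h^0(K_x-D)=1$, and
there is a unique effective divisor $D'$ with $D+D'$ canonical. It has degree $2$ and, being unique, it is
$\sg$-invariant. We put $j_x(D)=D'$. The condition is symmetric in $D$ and $D'$, so $j_x^2$ is the identity.

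Let us check that $j_x(D)$ depends continuously on the pair $(x,D)$. The holomorphic $1$-forms $\omega$ on
$X_x$ with $\sg^\ast\bar\omega=\omega$ form a real vector space $E_x$ of dimension $3$, and these spaces
form a vector bundle over $T$. A form in $E_x$ which vanishes at $p$ also vanishes at $\sg p$. So the kernel
of the real linear evaluation map
$$E_x\longrightarrow T_p^\ast X_x$$
is the real part of the complex line $H^0(K_x-D)$, and it has dimension $1$ whenever $x\in T^\circ$. Having
constant dimension, these kernels form a real line bundle on the universal curve over $T^\circ$. Locally, we
can then choose a non-zero form $\omega_{x,p}\in E_x$ which vanishes on $D$ and depends continuously on
$(x,p)$. By the argument principle, its divisor of zeros varies continuously. The same then holds for
$j_x(D)=\operatorname{div}(\omega_{x,p})-D$.

In particular, $j_x$ is a homeomorphism. Its orientation preserving lift to $X_x$ commutes with $\sg$ and
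defines, through the marking, the class $[j_x]\in\LL_4$. By continuity, this class is a locally constant
function of $x\in T^\circ$, which proves (1). Property (2) holds because the definition of $j_x$ does not
involve the marking. Finally, on a hyperelliptic curve of genus $3$, the sum of any two fibers of the double
cover is a canonical divisor. So, for $x\in W_h$, the divisor $D+h(D)$ is canonical, and (3) follows.
\end{proof}

Fix a hyperelliptic involution $\iota$ of antipodal type. The locus $W_\iota$ is connected and meets no wall,
so it lies in a chamber $U$. Let $W_\kappa$ be a wall adjacent to $U$, and put $C=Z(\iota)\cap Z(\kappa)$.

\begin{theorem}\label{amalgam}We have $Z(\kappa)=C\times\langle\kappa\rangle$, and the inclusions induce an
isomorphism
$$Z(\iota)\ast_C Z(\kappa)\cong\LL_4.$$
\end{theorem}

\begin{proof}By (1) and (3) of Proposition~\ref{residual}, $[j_x]=\iota$ for every $x\in U$. By (2), an
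element which preserves $U$ then commutes with $\iota$. Conversely, an element of $Z(\iota)$ preserves
$W_\iota$, and hence the chamber which contains it. So the stabilizer of $U$ is $Z(\iota)$.

The stabilizer of $W_\kappa$ is $Z(\kappa)$, and $C$ consists of those of its elements which preserve each
side of the wall. The central involution $\kappa$ exchanges the sides, so
$Z(\kappa)=C\times\langle\kappa\rangle$.

By Proposition~\ref{tree}, the group $\LL_4$ acts without inversions on the barycentric subdivision of the
tree of chambers, and the segment from $U$ to the midpoint of $W_\kappa$ is a fundamental domain. The
decomposition follows from Theorem~6 in \S I.4.1 of \cite{Trees}.
\end{proof}

\begin{remark}As a check, which is not needed below, let us compute the Euler characteristic of $\LL_4$ from
this decomposition. In the reflection case, $\chi(P^s)=2$, the index of $P^s$ in the centralizer of $s$ is
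$2\cdot 4!$, and the index in (\ref{index}) is $1$, as $\sg$ and $\sg\kappa$ are not conjugate. In the
antipodal case, these three numbers are $8$, $2^4\cdot 4!$ and $2$. Indeed, moving $\ell_1$ to $-\ell_1$ in
(\ref{antipodal}) exchanges the real structures $\sg$ and $\sg\iota$. Thus
$\chi(Z(\iota))=\chi(Z(\kappa))=1/48$ and $\chi(C)=1/24$. This gives $\chi(\LL_4)=0$, in agreement with
the formula of Goulden, Harer and Jackson \cite{GHJ}.
\end{remark}

Everything is now in place for the main theorem.

\begin{theorem}\label{main}For all $n\geq 0$, the modular group $\LL_{4,n}$ is good, and its congruence kernel
is a projective profinite group.
\end{theorem}

\begin{proof}Suppose first that $n=0$, and put $K=\cK(\LL_4)$. By Theorem~\ref{hyp}, the groups $Z(\iota)$
and $Z(\kappa)$ are good and of type $FP_\infty$, and their profinite completions embed in $\out(\hP_4)$.
The group $C$ has the same properties, because it has index $2$ in $Z(\kappa)$. The three embeddings factor
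through $\hat\LL_4/K$. So Lemma~\ref{MV} applies to the decomposition of Theorem~\ref{amalgam}, and shows
that $\LL_4$ is good and that $K$ is projective. The decomposition also shows that $\LL_4$ is of type
$FP_\infty$.

By Proposition~\ref{birman} and induction on $n$, the group $\LL_{4,n}$ is good and $\cK(\LL_{4,n})$ is
isomorphic to a closed subgroup of $K$. Closed subgroups of projective profinite groups are projective,
and this concludes the proof.
\end{proof}

\begin{corollary}Let $g\leq 4$ and let $V$ be a finite index subgroup of $\LL_{g,n}$. Every cohomology class
of $V$ of positive degree, with coefficients in a finite module, vanishes on a finite index subgroup. If $V$
is torsion free, then $\hat V$ has finite cohomological dimension and is torsion free.
\end{corollary}

\begin{proof}The group $V$ is good by Corollary~\ref{three} and Theorem~\ref{main}, and every class of
positive degree on a profinite group vanishes on an open subgroup. If $V$ is torsion free, it acts freely
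on Teichm\"uller space and so has finite cohomological dimension. By goodness, the same holds for $\hat V$,
which therefore contains no element of prime order.
\end{proof}

\end{document}
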